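\documentclass[12pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{teo}{Theorem}[section]
\newtheorem{coro}[teo]{Corollary}
\newtheorem{lema}[teo]{Lemma}
\theoremstyle{definition}
\newtheorem{Def}[teo]{Definition}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\p}{\mathcal{P}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\Mon}{\mathrm{Mon}}
\newcommand{\Alt}{\mathrm{Alt}}
\newcommand{\Sym}{\mathrm{Sym}}
\newcommand{\gen}[1]{\langle #1\rangle}

\title{The size of polytopes with a prescribed symmetry type}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The \emph{symmetry type graph} of an abstract polytope records how its flag orbits fit together. We study how many flags a polytope needs in order to have a given symmetry type graph. For a graph of rank $n$ with a fixed number of vertices, the answer is controlled by a parameter $m\le n$ that we call its \emph{span}. We prove that for every such graph of rank at least 4 the smallest polytope has between $2^nm!\,C^{-m}$ and $2^nC^{m^2}$ flags, where $C$ depends only on the number of orbits. Among polytopes whose automorphism groups do not involve a large alternating group, we determine the order of growth for every symmetry type: it is $2^{n+\Theta(m^2)}$. For the 2-orbit classes with a bounded number of forbidden reflections, we use symmetric groups to attain the factorial lower bound. The examples constructed by Moch\'an for two forbidden reflections grow like a tower of exponentials; we show that the smallest ones have $2^nm!\,2^{O(m)}$ flags.
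\end{abstract}

\section{Introduction}

An abstract polytope is a \emph{$k$-orbit polytope} if its automorphism group has $k$ orbits on flags. The quotient of the flag graph by this group is an edge-colored graph with $k$ vertices, called the \emph{symmetry type graph}~\cite{STG}. The graphs that satisfy the evident necessary conditions for being such a quotient are called \emph{premaniplexes}. In rank $n$ there are $2^n-1$ premaniplexes with two vertices. They are denoted by $2^n_I$, where $I$ is the set of colors of the semi-edges. The remaining colors, the \emph{links}, correspond to forbidden reflections.

Given a premaniplex, one wants to know whether it is the symmetry type graph of a polytope and, if so, how small that polytope can be (see~\cite{CP,HM}). Several constructions address the first question. Pellicer~\cite{Pel} found chiral polytopes, that is, polytopes of type $2^n_\emptyset$, in all ranks $n\ge3$. Pellicer, Poto\v{c}nik and Toledo~\cite{PPT} found maniplexes of all types $2^n_I$, and Moch\'an~\cite{Moc} proved that suitable ones are polytopes when there are two links. Recently, Lek\v{s}e~\cite{Lek} realized all finite premaniplexes of ranks 3 and 4 by finite maniplexes, and Piedade and Tranchida~\cite{PT} realized all types $2^n_I$ by infinite polytopes.

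Much less is known about the second question. The examples in~\cite{Moc,PPT} come from iterating the construction $\hat2^{\M}$, so their size is a tower of exponentials whose height grows with the rank. Conder~\cite{Con} determined the smallest regular polytopes, and Cunningham~\cite{Cun} proved that a chiral polytope of rank $n\ge8$ has at least $48(n-2)(n-2)!$ flags.

In this paper we treat the second question for all symmetry types at once. Let $\X$ be a premaniplex of rank $n\ge4$ with $k\ge2$ vertices, and let $f(\X)$ be the least number of flags of a polytope with symmetry type graph $\X$. We attach to $\X$ a number $m\le n$, its \emph{span}. For $2^n_I$ this is the number of colors from the first link to the last one. We prove that
\[
2^n\,m!\,C^{-m}\ \le\ f(\X)\ \le\ 2^n\,C^{m^2},
\]
where $C$ depends only on $k$. The upper bound comes from an explicit construction, so no existence theorem is assumed.

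Each of the two bounds is optimal in a precise sense. The lower bound is attained, up to the value of $C$, by all types $2^n_I$ with a bounded number of links. The upper bound has the right order for \emph{every} $\X$ if the automorphism group is not allowed to involve large alternating groups. For example, in every class $2^n_I$ the smallest polytope with a solvable group has $2^{n+\Theta(m^2)}$ flags. For types with many links and arbitrary groups, we do not determine where $f(\X)$ lies between the two bounds.

In Section~\ref{s:basic} we fix notation and define the span. In Section~\ref{s:flat} we show that a large span forces long regular sections that are not flat, and in Section~\ref{s:nonflat} we bound the size of such sections from below. In Section~\ref{s:retr} we describe a way of obtaining polytopality while controlling the number of flags. Section~\ref{s:uni} contains the construction for arbitrary symmetry types, and Section~\ref{s:two} a smaller one for 2-orbit types with few links. Finally, in Section~\ref{s:main} we put these together to prove the main theorems.

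\section{Basic concepts}\label{s:basic}

We write $[a,b]=\{a,a+1,\ldots,b\}$, which is empty if $a>b$. The elements of $[0,n-1]$ are the \emph{colors}. An \emph{interval} is a non-empty set of colors $J=[a,b]$, and we put
\[
J^-=[a,b-1],\qquad J^+=[a+1,b],\qquad J^\circ=[a+1,b-1].
\]
For any set $J$ of colors, $J^\perp$ is the set of colors at distance at least 2 from all elements of $J$. Let
\[
W=\gen{r_0,\ldots,r_{n-1}\mid r_i^2=1,\ r_ir_j=r_jr_i\text{ for }|i-j|\ge2}.
\]
We put $W_J=\gen{r_i:i\in J}$, and denote by $G_J$ its image in a quotient $G$ of $W$. The \emph{retraction} $\pi_J:W\to W_J$ is the homomorphism that deletes the generators with colors outside $J$.

A \emph{premaniplex} of rank $n$ is a set with a transitive right action of $W$. Its elements are called \emph{vertices} or \emph{flags}, and $x$ is joined to $xr_i$ by an edge of color $i$. All premaniplexes in this paper are finite. The permutation group induced by $W$ on $\X$ is the \emph{monodromy group} $\Mon(\X)$. A \emph{covering} is a $W$-equivariant map, and the automorphism group $\Gamma(\M)$ consists of the coverings from $\M$ to itself. It acts freely, and two flags lie in the same orbit exactly when they have the same stabilizer in $W$. The \emph{symmetry type graph} of $\M$ is $\M/\Gamma(\M)$. Thus the symmetry type graph of the coset space $N\backslash W$ is $H\backslash W$, where $H$ is the normalizer of $N$.

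We identify a polytope with its flag graph. By a theorem of Garza-Vargas and Hubard~\cite{GH}, a premaniplex is a \emph{polytope} if and only if no $r_i$ fixes a flag and
\begin{equation}\label{eq:ip}
\Phi W_I\cap\Phi W_J=\Phi W_{I\cap J}
\end{equation}
for all flags $\Phi$ and all sets of colors $I,J$; moreover, it is enough to check this for $I=[0,j]$ and $J=[i,n-1]$, for all $i$ and $j$. The orbits of $W_{[0,n-2]}$ are the \emph{facets}, and those of $W_{[1,n-1]}$ are the \emph{vertex-figures}. We allow digonal sections, so the smallest polytope of rank $n$ has $2^n$ flags.

A quotient group $G$ of $W$ that is a polytope is a \emph{string C-group}. For this it suffices that no $r_i$ is trivial in $G$ and that $G_{J^-}\cap G_{J^+}=G_{J^\circ}$ for every interval $J$~\cite[Proposition~2E16]{ARP}. We will also use the following form of the usual quotient criterion.

\begin{lema}\label{l:quot}
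If a covering from $\M$ to a polytope is injective on every facet, or on every vertex-figure, then $\M$ is a polytope.
\end{lema}

\begin{proof}
By duality we may consider facets. Clearly no $r_i$ fixes a flag. Let $\Phi a=\Phi b$ with $a\in W_{[0,j]}$ and $b\in W_{[i,n-1]}$, where we may assume $j\le n-2$. For some $c\in W_{[i,j]}$ the flags $\Phi a$ and $\Phi c$ have the same image. They lie in one facet, so they are equal.
\end{proof}

Suppose that the colors are partitioned into intervals $I_1,\ldots,I_s$, and that $W_{I_j}$ acts transitively on a set $\X_j$. The \emph{product} $\X_1\times\cdots\times\X_s$ is the premaniplex on which $W$ acts in the $j$-th coordinate through $\pi_{I_j}$. By~\eqref{eq:ip}, a product of polytopes is a polytope. Two flags of a product have the same stabilizer exactly when this holds in each coordinate. Hence the automorphism group and the symmetry type graph of a product are the products of those of the factors.

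\begin{Def}
The \emph{span} of a premaniplex $\X$ is the minimum, over all ways of writing $\X$ as a product, of the sum of the ranks of the factors that have more than one vertex.
\end{Def}

The product with only one factor is allowed, so the span is at most $n$. If the first and last links of $2^n_I$ are $\alpha$ and $\omega$, then its span is $\omega-\alpha+1$.

Let $\X$ have $k$ vertices. We call a color $i$ \emph{special} if $r_i$ is not central in $\Mon(\X)$. If $r_i$ does not commute with $r_j$ on $\X$, then every color that induces the same permutation as $r_i$ is $j-1$ or $j+1$. So there are at most $2\cdot k!$ special colors. Cut $[0,n-1]$ between $i$ and $i+1$ whenever $r_i$ and $r_{i+1}$ commute on $\X$, and call the resulting intervals \emph{clusters}. A cluster with more than one element consists of special colors, and generators from different clusters commute on $\X$.

A quantity is \emph{bounded} if it is at most some function of $k$ alone. A group $S$ is \emph{involved} in a group $G$ if it is a quotient of a subgroup of $G$.

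\section{Flat sections}\label{s:flat}

An interval $J$ is \emph{flat} in a premaniplex if $\Phi W_J=\Phi W_{J^-}W_{J^+}$ for every flag $\Phi$. In a polytope this means that, in each section with colors $J$, every vertex is incident to every facet. Reversing paths shows that the definition does not change if $J^-$ and $J^+$ are interchanged.

Cunningham~\cite{Cun} used flatness as an obstruction to chirality. In this section we extend his idea to all symmetry types. The first lemma is standard (compare~\cite[Section~4E]{ARP}).

\begin{lema}\label{l:up}
An interval that contains a flat interval is flat.
\end{lema}

\begin{proof}
By symmetry it is enough to pass from a flat interval $J=[a,b]$ to $I=[a,b+1]$. For each flag $\Phi$ consider the set
\[
\Phi W_JW_{I^+}=\Phi W_{J^-}W_{I^+}.
\]
The left side does not change if $\Phi$ is replaced by $\Phi r_i$ with $i\in J$. The right side does not change if $\Phi$ is replaced by $\Phi r_{b+1}$. So this set contains $\Phi W_I$.
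\end{proof}

Let $\p$ be a polytope, and let $S_J(\Phi)$ be the stabilizer of a flag $\Phi$ in $W_J$. We call an interval \emph{essential} if none of its proper subintervals is flat in $\p$. The next lemma says that the essential intervals determine the flag orbits.

\begin{lema}\label{l:local}
Let $\Phi$ and $\Psi$ be flags of $\p$. If $S_J(\Phi w)=S_J(\Psi w)$ for all $w\in W$ and all essential intervals $J$, then $\Phi$ and $\Psi$ are in the same orbit.
\end{lema}

\begin{proof}
We prove the same equalities for all intervals $J$, by induction on $|J|$. The case $J=[0,n-1]$ is then the lemma.

Let $\M$ be the $W$-orbit of $(\Phi,\Psi)$ in the set of pairs of flags, and let $J$ be an interval that is not essential. By Lemma~\ref{l:up}, one of $J^-$ and $J^+$ is flat in $\p$. By induction, the projection $\M\to\p$ is injective on the orbits of $W_{J^-}$ and of $W_{J^+}$. So the same interval is flat in $\M$, and therefore $J$ is flat in $\M$.

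Take $(\Phi',\Psi')\in\M$ and $w\in S_J(\Phi')$. Then $(\Phi',\Psi')w=(\Phi',\Psi')ab$ for some $a\in W_{J^-}$ and $b\in W_{J^+}$. By~\eqref{eq:ip} there is $c\in W_{J^\circ}$ with $\Phi'a=\Phi'c=\Phi'b^{-1}$. The induction hypothesis gives $\Psi'a=\Psi'c=\Psi'b^{-1}$, so $\Psi'w=\Psi'$. The other inclusion is symmetric.
\end{proof}

\begin{lema}\label{l:pieces}
Let $\p$ be a polytope of rank $n$ whose symmetry type graph $\X$ has $k\ge2$ vertices and span $m$. Put $L=\max\{0,\,m-6k-2\cdot k!\}$. There are string C-groups $G_1,\ldots,G_t$, with $t\le2k$ and with ranks adding up to $L$, such that:
\begin{enumerate}
\item no interval is flat in any $G_j$;
\item each $G_j$ has a subgroup of index at most $k$ that embeds in $\Gamma(\p)$;
\item $\p$ has at least $2^{n-3k-L}|G_1|\cdots|G_t|$ flags.
\end{enumerate}
\end{lema}

\begin{proof}
Since $W_{J^\perp}$ commutes with $W_J$, we have $S_J(\Phi)=S_J(\Psi)$ whenever the images of $\Phi$ and $\Psi$ in $\X$ are in the same orbit of $W_{J^\perp}$. For $x,y\in\X$ write $x\sim_Jy$ if $xw$ and $yw$ are in the same orbit of $W_{J^\perp}$ for all $w\in W$. By Lemma~\ref{l:local}, the intersection of the equivalence relations $\sim_J$ over all essential $J$ is equality. As $\X$ has $k$ vertices, this already holds for a family $\mathcal J$ of fewer than $k$ essential intervals. Let $Z$ be their union.

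We first show that $Z$ is large. Enlarge each $J\in\mathcal J$ by its neighboring colors, then enlarge it to a union of clusters, and merge the intervals that overlap. We get disjoint intervals $I_1,\ldots,I_s$ of total length at most $|Z|+2k+2\cdot k!$. Let $\X_j$ be the set of orbits on $\X$ of the group generated by the colors outside $I_j$. This group commutes with $W_{I_j}$ on $\X$, so $W_{I_j}$ acts transitively on $\X_j$. Using one-vertex factors for the remaining colors, we obtain a covering from $\X$ to the product of the $\X_j$.

If $I_j$ was obtained from $J$, then the colors outside $I_j$ belong to $J^\perp$. Hence two vertices with the same image are related by $\sim_J$ for all $J\in\mathcal J$, and the covering is an isomorphism. Therefore $m\le|Z|+2k+2\cdot k!$.

Next let $T$ be the set of colors used by a spanning tree of $\X$, so that $|T|<k$, and put $Q=T^\perp$. The group $W_T$ is transitive on $\X$, so $S_Q(\Phi)$ is the same for all flags $\Phi$. Thus $G=W_Q/S_Q(\Phi)$ is a group acting freely on the flags, and $G_I\cap G_J=G_{I\cap J}$ for $I,J\subseteq Q$ by~\eqref{eq:ip}.

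The union of the sets $J^-$ with $J\in\mathcal J$ can be split into fewer than $k$ intervals, each contained in one $J^-$. Remove $[i-1,i+1]$ for each $i\in T$. This leaves at most $2k$ disjoint intervals in $Q$, of total length at least $|Z|-4k$, and none of them has a flat subinterval. Shorten them until the total length is $L$, and let $G_1,\ldots,G_t$ be the corresponding subgroups of $G$. This gives (1).

For disjoint $I,J\subseteq Q$ we have $|G_{I\cup J}|\ge|G_I||G_J|$. Since $|Q|\ge n-3k$, we get (3). Finally, the stabilizer in $\Gamma(\p)$ of an orbit of $G_j$ acts freely on that orbit, has at most $k$ orbits on it, and commutes with the regular action of $G_j$. This gives (2).
\end{proof}

\section{The size of a non-flat polytope}\label{s:nonflat}

A regular polytope with no flat interval can be as small as a simplex. We now show that without large alternating groups it must be much bigger.

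Gluck, Seress and Shalev~\cite{GSS} proved that a finite primitive permutation group has a base whose size is bounded in terms of the largest degree of an alternating composition factor and the largest rank of a classical one. (A \emph{base} is a set of points with trivial pointwise stabilizer.) Classical groups of large rank involve large alternating groups. So for each $q\ge5$ there is $b\ge2$ such that every primitive group not involving $\Alt(q)$ has a base of size at most $b$. The support of a non-identity element meets every translate of such a base. By averaging, it contains at least a fraction $1/b$ of the points. We put
\[
\theta=\theta(q)=(1-1/b)^{-1/2},\qquad\text{so that }1<\theta<2.
\]

For the induction we need strings of subgroups rather than of involutions.

\begin{lema}\label{l:string}
Let a finite group $K=\gen{A_1,\ldots,A_\ell}$ act transitively on a set $Y$, where $\ell\ge1$, and let $y\in Y$. Suppose that the subgroups $A_i$ and $A_j$ commute elementwise for $|i-j|\ge2$, that $A_2,\ldots,A_\ell$ fix $y$, and that $\gen{A_1,\ldots,A_{\ell-1}}$ is not transitive. Then $|Y|\ge\ell+1$. If $K$ does not involve $\Alt(q)$, then $|Y|\ge\theta^\ell$.
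\end{lema}

\begin{proof}
Put $K_j=\gen{A_1,\ldots,A_j}$ and $Y_j=yK_j$, with $Y_0=\{y\}$. For $i\ge j+2$ the group $A_i$ fixes $Y_j$ pointwise. So if $Y_j=Y_{j+1}$, then $Y_j$ is invariant under $K$ and equals $Y$. Hence $Y_0\subsetneq Y_1\subsetneq\cdots\subsetneq Y_\ell$, which proves the first claim.

We prove the second claim by induction on $|Y|$. It is clear for $\ell=1$, so let $\ell\ge2$. Suppose that $K$ is primitive. The group $A_\ell$ acts non-trivially and fixes $Y_{\ell-2}$ pointwise, so $|Y|\ge\theta^2|Y_{\ell-2}|\ge\theta^\ell$.

Otherwise, take a non-trivial system of blocks, and let $B$ be the block containing $y$. Let $j\ge1$ be least such that $K_j$ is transitive on the blocks. By induction there are at least $\theta^j$ blocks. It remains to prove that $|B|\ge\theta^{\ell-j}$, which is clear if $\ell-j\le1$.

Let $\ell-j\ge2$. Let $A'_1$ be the stabilizer of $B$ in $K_{j+1}$, and put $A'_i=A_{j+i}$ for $2\le i\le\ell-j$. Non-consecutive members of this list commute. For $i\ge2$ the group $A'_i$ commutes with $K_j$ and fixes every block, since it fixes $Y_j$ pointwise. Schreier's lemma, with a transversal chosen in $K_j$, now shows that the stabilizer of $B$ in $K_{j+i}$ is $\gen{A'_1,\ldots,A'_i}$. As $K_{j+i}$ is transitive on the blocks, this stabilizer is transitive on $B$ exactly when $K_{j+i}$ is transitive on $Y$, that is, when $i=\ell-j$. So the induction hypothesis applies to $B$.
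\end{proof}

The first bound in the next corollary is known~\cite{Cun}.

\begin{coro}\label{c:nonflat}
Let $G$ be a string C-group of rank $\ell$ in which no interval is flat. Then $|G|\ge(\ell+1)!$. If $G$ does not involve $\Alt(q)$, then $|G|\ge\theta^{\ell^2/2}$.
\end{coro}

\begin{proof}
For each interval $J=[i,\ell-1]$, apply Lemma~\ref{l:string} to the action of $G_J$ on the cosets of $G_{J^+}$, using the subgroups $\gen{r_i},\ldots,\gen{r_{\ell-1}}$. The group $G_{J^-}$ is not transitive, because $J$ is not flat. So $[G_J:G_{J^+}]$ is at least $|J|+1$, and at least $\theta^{|J|}$ under the second hypothesis. Now multiply over $i$.
\end{proof}

\section{Retractions and polytopality}\label{s:retr}

We turn to constructions. Let $K$ be a normal subgroup of finite index in $W$ that contains no $r_i$, and put
\[
K^\sharp=\bigcap_{J}\pi_J^{-1}(K),
\]
where $J$ runs over all intervals. Thus $K^\sharp\le K$, and $W/K^\sharp$ embeds in a direct power of $W/K$. For an interval $J$, let
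\[
B_J=\{w\in W_J:\ \pi_I(w)\in K\text{ for every interval }I\subsetneq J\}.
\]

Forcing intersection properties by mixing with retractions is a known device; see~\cite{MS} and the retractable groups of~\cite{ABO}. Part (3) below is a finite version of the use of the Brunnian subgroup by Piedade and Tranchida~\cite{PT}. Part (2) will give us control of the size.

\begin{lema}\label{l:retr}
Let $n\ge2$ and $G=W/K^\sharp$.
\begin{enumerate}
\item For each interval $J$, the map $\pi_J$ induces a retraction $G\to G_J$. Moreover, $G$ is a string C-group.
\item $|G|\le\prod_J|B_JK/K|$, where $J$ runs over all intervals.
\item Let $B\le G$ be the intersection of the kernels of $\pi_{[0,n-2]}$ and $\pi_{[1,n-1]}$. Then $B$ maps injectively to $W/K$, and $N\backslash G$ is a polytope for every subgroup $N\le B$.
\end{enumerate}
\end{lema}

\begin{proof}
Since $\pi_I\pi_J=\pi_{I\cap J}$, each $\pi_J$ maps $K^\sharp$ into itself. If $I,J$ are intervals and $g\in G_I\cap G_J$, then $g=\pi_I\pi_J(g)\in G_{I\cap J}$. This proves (1).

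The homomorphism $(\pi_{J^-},\pi_{J^+})$ maps $G_J$ into the fiber product of $G_{J^-}$ and $G_{J^+}$ over $G_{J^\circ}$. Its kernel is the image of $B_J$, and an element of $B_J$ lies in $K^\sharp$ if and only if it lies in $K$. Hence
\[
\frac{|G_J|\,|G_{J^\circ}|}{|G_{J^-}|\,|G_{J^+}|}\le|B_JK/K|.
\]
The product of the left sides over all intervals telescopes to $|G|$, which proves (2). The case $J=[0,n-1]$ also gives the first claim of (3).

Suppose that $Nga=Ngb$, with $a\in G_{[0,j]}$, $b\in G_{[i,n-1]}$ and $j\le n-2$. Since $B$ is normal, $ab^{-1}\in B$. So $a=\pi_{[0,n-2]}(b)\in G_{[0,j]}\cap G_{[i,n-2]}=G_{[i,j]}$. Also, no $r_i$ lies in $B$, so no $r_i$ fixes a flag. Thus $N\backslash G$ is a polytope.
\end{proof}

\section{A unitriangular construction}\label{s:uni}

In this section we prove the following theorem.

\begin{teo}\label{t:uni}
For each $k\ge2$ there is $C$ with the following property. Every premaniplex $\X$ of rank $n\ge4$ with $k$ vertices is the symmetry type graph of a polytope $\p$ with at most $C^{n^2}$ flags, such that every non-abelian simple group involved in $\Gamma(\p)$ is involved in $\Mon(\X)$.
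\end{teo}

Write $\X=H\backslash W$. We will represent $W$ by unitriangular matrices with entries in tensor products of modules, in the manner of the Magnus embedding. The corner entry will distinguish the vertices of $\X$. The size will be small because only a bounded number of the modules have rank greater than one.

\subsection{The modules}

Put $e=2\cdot k!$, and let $p$ be the least odd prime greater than $k$. Let $D$ consist of the elements of $W$ that act trivially on $\X$ and contain each generator an even number of times. Then $R=W/D^\sharp$ is a string C-group whose exponent divides $e$. Generators from different clusters commute in $R$, so $R$ is the direct product of the groups $R_I$ over the clusters $I$. Each $R_I$ has bounded order, since it embeds in a product of copies of $\Sym(k)\times\Z_2^{|I|}$, one for each subinterval of $I$.

Let $\bar w$ denote the image of $w$ in $\Mon(\X)$. The elements $\bar r_i$ with $i$ not special generate an abelian group $A$. Let $\Lambda=\FF_p[A]$ be its group algebra, a commutative ring of bounded order.

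Call a color $t$ \emph{marked} if $t\in\{0,1,n-2,n-1\}$ or if one of $t-1$ and $t+1$ is special. The number of marked colors is bounded. For each color $t$ we define a free $\Lambda$-module $M_t$, with a $\Lambda$-linear left action of $W$, and a vector $a_t\in M_t$.

If $t$ is not marked, let $M_t=\Lambda$ and $a_t=1$. The generator $r_{t-1}$ acts as multiplication by $\bar r_{t-1}$, the generators $r_t$ and $r_{t+1}$ act as $-1$, and the others act trivially.

If $t$ is marked, let $\Omega_t$ be the set of left cosets in $R$ of the subgroup generated by the colors other than $t\pm1$, and let $\omega_t$ be the trivial coset. Only the clusters containing $t\pm1$ act on $\Omega_t$, so its size is bounded. Put
\[
(t',t'')=\begin{cases}(t+1,t+2)&\text{if }t\le n-3,\\(t-1,t-2)&\text{otherwise,}\end{cases}
\qquad
\ell_t=\begin{cases}4pe&\text{if }t=0,\\2e&\text{otherwise.}\end{cases}
\]
Let $r_{t'}$ act on $\Z_{\ell_t}$ by $j\mapsto1-j$, let $r_{t''}$ act by $j\mapsto-j$, and let the other generators act trivially. Let $M_t$ be the free $\Lambda$-module on $\Omega_t\times\Z_{\ell_t}$. Each generator acts by permuting this basis, and in addition $r_t$ multiplies by $-1$. Put $a_t=(\omega_t,0)$.

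In both cases we have
\begin{equation}\label{eq:a}
r_ta_t=-a_t,\qquad r_ja_t=a_t\quad\text{for }|j-t|\ge2.
\end{equation}
Moreover, for $\lambda=2\cdot k!+2$, the colors outside $[t-\lambda,t+\lambda]$ act trivially on $M_t$.

For $i\le j$ let $M_{[i,j]}=M_i\otimes_\Lambda\cdots\otimes_\Lambda M_j$, with the diagonal action of $W$. \emph{All these modules have bounded order}, since the unmarked factors have rank one.

\subsection{The group}

Let $U$ be the group of upper unitriangular matrices with rows and columns indexed by $[0,n]$ and with $(i,j+1)$-entry in $M_{[i,j]}$. Entries are multiplied by the tensor product. This is a $p$-group, and $W$ acts on it entrywise. We write $xE_{i,j}$ for the matrix with entry $x$ in position $(i,j)$ and zeros elsewhere.

By~\eqref{eq:a}, the elements $(1+a_tE_{t,t+1},\,r_t)$ of $U\rtimes W$ are involutions, and non-consecutive ones commute. So there is a map $u:W\to U$ with
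\[
u(r_t)=1+a_tE_{t,t+1},\qquad u(vw)=u(v)\,\bigl(v\cdot u(w)\bigr).
\]
Let $K_0$ consist of the elements of $W$ that are trivial in $R$ and on every $M_t$. Then $u$ is a homomorphism on $K_0$, and $K=\{w\in K_0:u(w)=1\}$ is the kernel of $W\to U\rtimes(W/K_0)$. Put $G=W/K^\sharp$.

\begin{lema}\label{l:size}
$|G|\le C^{n^2}$, where $C$ depends only on $k$.
\end{lema}

\begin{proof}
By Lemma~\ref{l:retr} it is enough to show that $|B_JK/K|$ is bounded for each interval $J$. The image of $w$ in $W/K$ is determined by the following coordinates, each of which takes a bounded number of values:
\begin{itemize}
\item its component in $R_I$ for each cluster $I$, which depends only on $\pi_I(w)$;
\item its action on each $M_t$, which depends only on $\pi_{[t-\lambda,t+\lambda]}(w)$;
\item each $(i,j+1)$-entry of $u(w)$, which depends only on $\pi_{[i-\lambda,j+\lambda]}(w)$.
\end{itemize}
Here the intervals are cut down to $[0,n-1]$ if necessary. For the last item, note that the submatrix on the indices $[i,j+1]$, together with the actions on $M_i,\ldots,M_j$, defines a homomorphism that kills the colors outside $[i-\lambda,j+\lambda]$.

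Let $w\in B_J$. A coordinate that depends only on $\pi_I(w)$ is trivial unless $J\subseteq I$. Also, since $w\in W_J$, the $(i,j+1)$-entry of $u(w)$ is zero unless $[i,j]\subseteq J$. This leaves at most $1+(2\lambda+1)+(\lambda+1)^2$ coordinates that can be non-trivial on $B_J$.
\end{proof}

\subsection{The corner entry}

The module $M=M_{[0,n-1]}$ has an $\FF_p$-basis $A\times\prod_t(\Omega_t\times\Z_{\ell_t})$, where $t$ runs over the marked colors. Forgetting the coordinates in $\Z_{\ell_t}$, we write $M$ as a direct sum of subspaces $M_\xi$ indexed by
\[
\Xi=A\times\prod_t\Omega_t.
\]
The group $W$ permutes these subspaces. The generator $r_j$ acts naturally on each $\Omega_t$. It multiplies the $A$-coordinate by $\bar r_j$ if $j+1$ is an unmarked color, and fixes that coordinate otherwise. Let $\xi_0=(1,(\omega_t)_t)$.

\begin{lema}\label{l:stab}
The stabilizer of $\xi_0$ in $W$ acts trivially on $\X$.
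\end{lema}

\begin{proof}
Let $O$ be the set of colors with no marked neighbor. Suppose that $w$ fixes $\xi_0$. Then it fixes every $\omega_t$, so its image in the string C-group $R$ lies in $R_O$. The actions on $\Xi$ and on $\X$ both factor through $R$, so we may assume that $w\in W_O$. If $j\in O$, then $j\ne n-1$ because $n-2$ is marked, and so $j+1$ is an unmarked color. Hence $w$ multiplies the $A$-coordinate by $\bar w$, and $\bar w=1$.
\end{proof}

\begin{lema}\label{l:z}
There is $z\in K_0$ such that $\pi_{[0,n-2]}(z)=\pi_{[1,n-1]}(z)=1$ and $u(z)=1+vE_{0,n}$ with $0\ne v\in M_{\xi_0}$.
\end{lema}

\begin{proof}
Let $c_t(w)$ be the $(t,t+1)$-entry of $u(w)$. It satisfies $c_t(ww')=c_t(w)+wc_t(w')$ and vanishes on words that do not contain $r_t$. We define an element $z_t\in K_0$ for each color $t$. Commutators are $[g,h]=ghg^{-1}h^{-1}$.

If $t$ is not marked, put $z_t=(r_tr_{t+1})^{2e}$. It is trivial in $R$. It acts trivially on every $\Z_{\ell_s}$; for $s=0$ this uses $t\ne1$. So $z_t\in K_0$. Since $r_tr_{t+1}$ acts trivially on $M_t$, we have $c_t(z_t)=2e\,a_t$, and $2e\ne0$ in $\FF_p$.

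If $t$ is marked, put $y_t=(r_{t'}r_{t''})^{\ell_t/2}$ and $z_t=[y_t,r_t]$. The element $y_t$ is trivial in $R$. It acts trivially on $\Z_{\ell_s}$ unless $\{s',s''\}=\{t',t''\}$, and in that case $r_t$ acts trivially on $\Z_{\ell_s}$. So $y_t$ and $r_t$ commute on every $M_s$, and $z_t\in K_0$. We get
\[
c_t(z_t)=y_ta_t-a_t=(\omega_t,\ell_t/2)-(\omega_t,0).
\]
Furthermore, $y_0$ is the $p$-th power of $(r_1r_2)^{2e}$, which acts trivially on $M_s$ for all $s\ne0$. Hence $c_s(y_0)=0$, and so $c_s(z_0)=0$, for all $s\ne0$.

Now let $z=[\ldots[[z_0,z_1],z_2],\ldots,z_{n-1}]$. The retraction $\pi_{[1,n-1]}$ kills $z_0$, and $\pi_{[0,n-2]}$ kills $z_{n-1}$. So both kill $z$.

Let $U_j\le U$ consist of the matrices whose first $j-1$ superdiagonals vanish. We have $u(z_0)\equiv1+c_0(z_0)E_{0,1}$ modulo $U_2$. If $g\equiv1+xE_{0,j}$ modulo $U_{j+1}$, then
\[
[g,u(z_j)]\equiv1+\bigl(x\otimes c_j(z_j)\bigr)E_{0,j+1}\pmod{U_{j+2}}.
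\]
By induction, $u(z)=1+vE_{0,n}$ with $v=c_0(z_0)\otimes\cdots\otimes c_{n-1}(z_{n-1})$. The formulas above show that $v$ is a non-zero element of $M_{\xi_0}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:uni}]
Let $N\le G$ be generated by the images of the elements $hzh^{-1}$ with $h\in H$. By Lemma~\ref{l:z}, $N$ lies in the subgroup $B$ of Lemma~\ref{l:retr}. So $\p=N\backslash G$ is a polytope, and it has at most $C^{n^2}$ flags by Lemma~\ref{l:size}.

Corner matrices are central in $U$, so $u(wzw^{-1})=1+(wv)E_{0,n}$ for all $w\in W$. Suppose that $w$ normalizes $N$. Then $wv$ lies in the $\FF_p$-span of $Hv$, and therefore $w\xi_0\in H\xi_0$. By Lemma~\ref{l:stab}, $w\in H$. Conversely, $H$ normalizes $N$. So the symmetry type graph of $\p$ is $H\backslash W=\X$.

Finally, $\Gamma(\p)$ is involved in $G$, which embeds in a power of $W/K$. The group $K_0/K$ is a $p$-group, and $W/K_0$ embeds in a product of copies of $\Mon(\X)$, cyclic groups and dihedral groups. This proves the statement on simple groups.
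\end{proof}

\section{2-orbit polytopes with few links}\label{s:two}

For 2-orbit types with few links, a symmetric group can take the place of the unitriangular group.

\begin{teo}\label{t:two}
Let $\X=2^n_I$, with $n\ge4$, have $d$ links, among them $0$ and $n-1$. Then $\X$ is the symmetry type graph of a polytope with at most $n!\,2^{dn}C^n$ flags, where $C$ is an absolute constant.
\end{teo}

Call the links in $[1,n-2]$ \emph{inner}, and call the elements of $[1,n-1]$ \emph{positions}. For $i\in[1,n-2]$ let $r_i$ interchange the positions $i$ and $i+1$, and let $r_0$ and $r_{n-1}$ fix all positions. For each inner link $\beta$, extend this to an action on $[1,n-1]\times\Z_2$ in which the second coordinate changes only when $r_\beta$ is applied at a position $j\ge\beta+2$. This defines an action of $W$, since that condition on $j$ is preserved by $r_\beta$ and by all $r_i$ with $|i-\beta|\ge2$.

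Let $K_1$ be the common kernel of these actions and of the parity map $W\to\Z_2^n$ that sends $r_i$ to the basis vector $\epsilon_i$. In this section $G$ denotes $W/K_1$. Then
\begin{equation}\label{eq:G1}
|G|\le2^n\,(n-1)!\,2^{(d-2)(n-1)}.
\end{equation}

\begin{lema}\label{l:G1}
$G$ is a string C-group.
\end{lema}

\begin{proof}
We have $G=\gen{r_0}\times G_{[1,n-2]}\times\gen{r_{n-1}}$, so we only consider intervals $J=[a,b]\subseteq[1,n-2]$. The group $G_J$ induces $\Sym([a,b+1])$ on the positions. Let $V_J$ be the kernel of this action. Since the symmetric group is a string C-group, it is enough to prove that $V_{J^-}\cap V_{J^+}=V_{J^\circ}$.

An element of $V_J$ is described by its parity vector and, for each inner link $\beta$, by its \emph{$\beta$-set}: the set of positions at which it changes the second coordinate of the action attached to $\beta$. The group $V_J$ is abelian, and $G_J$ acts on it by permuting positions. By the Coxeter presentation of the symmetric group, $V_J$ is the normal closure in $G_J$ of the elements $h_t=(r_tr_{t+1})^3$ with $t,t+1\in J$.

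The parity vector of $h_t$ is $\epsilon_t+\epsilon_{t+1}$. Its $\beta$-set is $[t,n-1]$ if $\beta=t$, is $[t+3,n-1]$ if $\beta=t+1$, and is empty otherwise. So conjugation by $r_{t-1}$ changes only its $t$-set, by $\{t-1,t\}$. Conjugation by $r_{t+2}$ changes only its $(t+1)$-set, by $\{t+2,t+3\}$. The other generators commute with $h_t$. It follows that
\[
V_J=\gen{h_t:t,t+1\in J}\oplus E_J,
\]
where $E_J$ consists of the elements with zero parity vector whose $\beta$-set is an arbitrary even subset of $[a,b+1]$ if $\beta\in J^\circ$, and is empty otherwise.

The vectors $\epsilon_t+\epsilon_{t+1}$ are linearly independent, so an element of $V_{J^-}\cap V_{J^+}$ involves the same $h_t$ in both decompositions. Since $E_{J^-}\cap E_{J^+}=E_{J^\circ}$, it lies in $V_{J^\circ}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:two}]
A \emph{state} is a triple $(j,\sigma,\tau)$, where $j$ is a position and $\sigma,\tau\in\{1,-1\}$. The generators act on $j$ as above. A semi-edge changes neither sign. The link $0$ changes $\sigma$, and the link $n-1$ changes $\tau$. An inner link $\beta$ changes $\sigma$ if $j\ge\beta+2$, and changes $\tau$ otherwise. This is an action of $W$, and it factors through $G$. Call a state \emph{white} if $\sigma=\tau$, and \emph{black} otherwise. The links are exactly the colors that interchange white and black. So $\X=H\backslash W$, where $H$ is the subgroup that preserves this coloring.

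Given $x,y\in\Alt(4)$, assign the voltage $x^\sigma$ to the dart of color $0$ at $(1,\sigma,\tau)$, the voltage $y^\tau$ to the dart of color $n-1$ at $(n-1,\sigma,\tau)$, and trivial voltage to all other darts. Let $Y(x,y)$ be the set of pairs consisting of a state and an element of $\Alt(4)$, where each generator acts on the state and multiplies the second coordinate on the right by the voltage.

Opposite darts have inverse voltages. The colors in $[2,n-1]$ fix position $1$ and do not change $\sigma$ there. The colors in $[0,n-3]$ fix position $n-1$ and do not change $\tau$ there. Hence $W$ acts on $Y(x,y)$.

Take $x=(1\,2\,3)$ and $y=(1\,4\,2)$. Then $x^\sigma y^\tau$ has order 3 if $\sigma=\tau$, and order 2 otherwise. Define $K_1\ge K_2\ge K_3\ge N$ as follows:
\begin{itemize}
\item $K_2$ is the kernel of $K_1$ on $Y(1,y)$;
\item $K_3$ is the kernel of $K_2$ on $Y(x,1)$;
\item $N$ consists of the elements of $K_3$ that fix all points of $Y(x,y)$ over white states.
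\end{itemize}
We have $K_1\cap W_{[0,n-2]}\le K_2$ and $K_2\cap W_{[1,n-1]}\le K_3$. Also, $W_{[0,n-2]}$ acts in the same way on $Y(x,y)$ and on $Y(x,1)$, so $K_3\cap W_{[0,n-2]}$ lies in every conjugate of $N$. Lemma~\ref{l:G1} and three applications of Lemma~\ref{l:quot} show that $\p=N\backslash W$ is a polytope. An element of $K_1$ acts on each of our three sets by one voltage for each of the $4(n-1)$ states, so $[K_1:N]\le12^{12(n-1)}$. Together with~\eqref{eq:G1}, this gives the bound on the number of flags.

The subgroup $H$ normalizes $N$, so it remains to show that $N$ is not normal in $W$. The elements $v=(r_1r_0)^2$ and $w=(r_{n-1}r_{n-2})^2$ lie in $K_1$. The voltage of $v$ is always a power of $x$. It is $x^\sigma$ at $(2,\sigma,\tau)$, and it is trivial at positions greater than 2. The voltage of $w$ is always a power of $y$. It is $y^\tau$ at $(n-1,\sigma,\tau)$, and it is trivial at position $1$.

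The element $g=r_2r_3\cdots r_{n-2}$ has trivial voltage and fixes position $1$. It takes $(2,\sigma,\tau)$ to $(n-1,\sigma,\varepsilon\tau)$, for a fixed sign $\varepsilon$. So $z=v\,gw^\varepsilon g^{-1}\in K_1$ has voltage $x^\sigma y^\tau$ at $(2,\sigma,\tau)$, and a power of $x$ or of $y$ at every other state. Thus $z^3$ acts trivially on $Y(x,1)$, on $Y(1,y)$ and over the white states of $Y(x,y)$, but not over all black states. Therefore $z^3\in N$ and $r_0z^3r_0\notin N$.
\end{proof}

\section{The smallest polytopes of a symmetry type}\label{s:main}

Recall that $f(\X)$ is the least number of flags of a polytope with symmetry type graph $\X$. Let $f_q(\X)$ be the same minimum over the polytopes whose automorphism group does not involve $\Alt(q)$.

\begin{teo}\label{t:main}
Let $k\ge2$, and let $\X$ be a premaniplex with $k$ vertices, rank $n\ge4$ and span $m$.
\begin{enumerate}
\item There is $C$, depending only on $k$, such that
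\[
2^n\,m!\,C^{-m}\le f(\X)\le2^n\,C^{m^2}.
\]
\item For each $q>\max\{k,4\}$ there are $c,C>0$, depending only on $k$ and $q$, such that
\[
2^{\,n+cm^2-C}\le f_q(\X)\le2^{\,n+Cm^2}.
\]
If $\Mon(\X)$ is solvable, in particular if $k\le4$, then these bounds also hold for the smallest polytope with a solvable automorphism group.
\end{enumerate}
\end{teo}

\begin{proof}
For the upper bounds, write $\X$ as a product that realizes its span, with all one-vertex factors of rank one. Fewer than $k$ factors have more than one vertex. Merge each of these that has rank less than 4 with neighboring factors until its rank is at least 4. The factors with more than one vertex then have total rank at most $m+3k$.

Realize these factors by Theorem~\ref{t:uni}, and each remaining factor by the polytope of rank one, which has two flags. The product has symmetry type graph $\X$ and at most $2^nC^{(m+3k)^2}$ flags. Since $m\ge1$, this has the required form. The monodromy group of each factor is a quotient of $\Mon(\X)$. So every non-abelian simple group involved in the automorphism group of the product is involved in $\Mon(\X)\le\Sym(k)$. Hence this automorphism group does not involve $\Alt(q)$, and it is solvable if $\Mon(\X)$ is.

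For the lower bounds, let $\p$ have symmetry type graph $\X$. Take $L$ and $G_1,\ldots,G_t$ from Lemma~\ref{l:pieces}, and let $\ell_j$ be the rank of $G_j$. By Corollary~\ref{c:nonflat} and the multinomial theorem, the number of flags is at least
\[
2^{n-3k-L}\prod_j\ell_j!\ \ge\ 2^{n-3k}\,\frac{L!}{(4k)^L}.
\]
As $m-L$ is bounded and $m!\le m^{m-L}L!$, this proves (1).

Suppose that $\Gamma(\p)$ does not involve $\Alt(q)$. This simple group is not involved in $\Sym(k)$, so part (2) of Lemma~\ref{l:pieces} shows that no $G_j$ involves it. By Corollary~\ref{c:nonflat}, the number of flags is at least
\[
2^{n-3k-L}\prod_j\theta^{\ell_j^2/2}\ \ge\ 2^{n-3k-L}\,\theta^{L^2/(4k)}.
\]
This proves (2).
\end{proof}

For two orbits we obtain the following.

\begin{teo}\label{t:main2}
Let $n\ge4$, and let $2^n_I$ have $d$ links, the first being $\alpha$ and the last $\omega$. Put $m=\omega-\alpha+1$. There are absolute constants $c,C>0$ such that:
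\begin{enumerate}
\item $2^n\,m!\,C^{-m}\le f(2^n_I)\le2^n\,m!\,2^{dm}\,C^m$;
\item the smallest polytope of type $2^n_I$ with a solvable automorphism group has between $2^{n+cm^2-C}$ and $2^{n+Cm^2}$ flags.
\end{enumerate}
\end{teo}

\begin{proof}
Everything follows from Theorem~\ref{t:main}, except the upper bound in (1) for $m\ge4$. For that, apply Theorem~\ref{t:two} to the colors $[\alpha,\omega]$ and take the product with $n-m$ polytopes of rank one.
\end{proof}

For a fixed number of orbits, Theorem~\ref{t:main} shows that a family of symmetry types can be realized with $O(2^n)$ flags if and only if its spans are bounded. Theorem~\ref{t:main2} gives
\[
\log_2f(2^n_I)=n+(1+o(1))\,m\log_2m
\]
whenever $m\to\infty$ and $d=o(\log m)$. In particular, in the class $2^n_{[1,n-2]}$ studied in~\cite{Moc}, the smallest polytope has $n!\,2^{O(n)}$ flags, while the smallest one with a solvable group has $2^{\Theta(n^2)}$.

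For a typical class $2^n_I$, about half of the colors are links, and our unrestricted bounds leave a gap between $2^{\Omega(n\log n)}$ and $2^{O(n^2)}$. In Lemma~\ref{l:G1} we obtained the intersection property by using a separate sign for each inner link at each position. We conjecture that a cost of this order cannot be avoided, so that $f(2^n_I)=2^{\Theta(n^2)}$ for almost all $I$. By Theorem~\ref{t:main}, a family of counterexamples would have to involve arbitrarily large alternating groups.

\end{document}
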